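\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UIVD}{\mathsf{UIVD}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{A Deterministic $(2+\varepsilon)$-Approximation for Weighted Unit Interval Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deleting a minimum-weight set of vertices from a
graph so that a unit interval graph remains. For each fixed $\varepsilon>0$,
we present a deterministic polynomial-time algorithm with approximation ratio
$2+\varepsilon$. The best published ratio was $6$, even for unit weights. The
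problem is at least as hard to approximate as vertex cover, so the constant
$2$ is optimal under the Unique Games Conjecture. The proof has three parts.
Once four constant-size induced subgraphs are excluded, a dynamic program
solves instances of bounded independence number exactly. A rounding theorem
combines such local solutions at a loss of a factor two; it holds for any
locally consistent fractional packing of claw-free subgraphs. Finally, a
reduction ensures that some near-optimal solution leaves only components of
bounded independence number. The dynamic program also gives an exact
polynomial-time algorithm for $C_4$-free graphs of bounded independence
number.
\end{abstract}

\section{Introduction}

A unit interval graph is the intersection graph of a family of intervals of
length one on the real line. These graphs are also known as proper interval
graphs and as indifference graphs. In weighted unit interval vertex deletion,
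or weighted $\UIVD$, we are given a vertex-weighted graph and seek a cheapest
vertex set whose removal leaves a unit interval graph. The problem models the
removal of outliers in seriation~\cite{bevern2010}.

Equivalently, the task is to hit all induced claws, nets, tents, and holes.
Van Bevern, Komusiewicz, Moser, and Niedermeier~\cite{bevern2010} gave a
direct fixed-parameter algorithm for it. Van~'t~Hof and
Villanger~\cite{hof2013} obtained a $6$-approximation by deleting obstructions
on at most six vertices in full and solving the remaining instance exactly.
Cao~\cite{cao2017} reached the same ratio in time $O(nm+n^2)$. Both algorithms
are stated for unit weights, and we know of no published ratio below $6$. A
reduction from vertex cover gives a lower bound of $2$. That bound has been
matched for some target classes with finitely many obstructions: cluster
vertex deletion has a $2$-approximation~\cite{aprile2023}, and split vertex
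deletion has a $(2+\varepsilon)$-approximation~\cite{lokshtanov2020}.

We close the gap between $2$ and $6$ by giving a deterministic
$(2+\varepsilon)$-approximation for weighted $\UIVD$. The degree of the
polynomial bounding the running time grows very quickly as $\varepsilon$
decreases. The result identifies the approximation threshold of the problem,
but it does not provide a usable algorithm.

Our algorithm maintains a fractional solution and deletes every vertex whose
value is at least about $1/2$. This removes large induced stars and three
other constant-size graphs. In what remains, every subgraph of bounded
independence number can be solved exactly. Li and Wu~\cite{li2026} pair
constant-size cost vectors of ratio close to two with an exact dynamic program
in the same way, for feedback vertex set in tournaments, and our dynamic
program likewise merges partial sequences that have the same extensions. It
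also uses the partition of a unit interval graph into consecutive
cliques~\cite{lozin2011}, the encoding of graphs by
words~\cite{petkovsek2002}, and the representation of neighborhoods by small
sets~\cite{belmonte2013}.

The main difficulty is to combine these local solutions, since the graph may
resemble a sparse expander on a large scale. We solve a linear program over
clusters, in the spirit of~\cite{clusterlp2024}, and round it with exponential
clocks~\cite{kleinberg2002,buchbinder2013}. Our central observation is that
the rounding loses only a factor two if a vertex covered to extent $a$ reads
the clocks at speed $\sqrt{2a-1}$. Claw-freeness of the clusters is the only
structure this requires. To keep the linear program polynomial, we first
shorten long stretches of the graph that contain no small obstruction. Minimum
separators serve a similar purpose in the kernels of~\cite{fomin2013,ke2016}.

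Section~\ref{sec:prelim} fixes notation and defines the excluded subgraphs.
Section~\ref{sec:dp} contains the dynamic program, and
Section~\ref{sec:rounding} the rounding theorem. Section~\ref{sec:paths}
carries out the shortening. Section~\ref{sec:algorithm} assembles the
algorithm and bounds the weight of its output. Section~\ref{sec:complexity}
treats the running time and the matching lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unit interval graphs and deletion sets}

Graphs are finite and simple, and $n$ is the number of vertices. Weights are
nonnegative rationals given in binary. For a vertex set $Y$, we write $N[Y]$
for its closed neighborhood and $\alpha(Y)$ for the independence number of the
subgraph it induces. Two vertex sets are \emph{separated} if they are disjoint
and no edge joins them.

\begin{definition}[Model]
A model of a graph is a map $p$ from its vertices to $\mathbb R$ such that
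distinct vertices $u,v$ are adjacent exactly when $|p(u)-p(v)|\leq1$. We call
$p(v)$ the position of $v$. A unit interval graph is a graph that has a model.
\end{definition}

\begin{definition}[Deletion set]
A set $Y\subseteq V(G)$ is a \emph{UI-set} if $G[Y]$ is a unit interval graph.
A \emph{deletion set} is the complement of a UI-set. Let $\OPT(G,w)$ be the
least weight of a deletion set. Let $\OPT_b(G,w)$ be the least weight of a
deletion set $S$ such that every component of $G-S$ has independence number at
most $b$.
\end{definition}

A \emph{claw} is $K_{1,3}$. A \emph{net} is a triangle with a pendant vertex
at each corner, and a \emph{tent} is the complement of a net. A \emph{hole} is
an induced cycle on at least four vertices. An induced copy of any of these
graphs is an \emph{obstruction}. We rely on the following classical facts.

\begin{theorem}[\cite{wegner1967,roberts1969,corneil1995}]\label{thm:blackbox}
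A graph is a unit interval graph if and only if it contains no obstruction. In
polynomial time one can test this condition and, if it holds, find a rational
model.
\end{theorem}

Two properties of models are used throughout. The middle vertex of an induced
three-vertex path lies strictly between the other two, so positions are
monotone along induced paths. Also, if a path has vertices on both sides of a
point, then one of its vertices is within $1/2$ of that point. We also note
that, in any graph, a vertex of degree two with nonadjacent neighbors lies on
a hole whenever it lies on a cycle: take a shortest cycle through it.

\subsection{Tame graphs}

\begin{definition}[Tame graph]
Let $k\geq3$. Consider the following graphs on vertices
$u_1,\ldots,u_k,v_1,\ldots,v_k$, in each of which the $u_i$ form a clique.
\begin{enumerate}[label={\rm(\roman*)}]
\item In the \emph{corona}, the $v_i$ are independent, and $u_iv_j$ is an edge
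exactly when $i=j$.
\item In the \emph{prism}, the $v_i$ form a clique, and $u_iv_j$ is an edge
exactly when $i=j$.
\item In the \emph{cocktail party graph}, the $v_i$ form a clique, and
$u_iv_j$ is an edge exactly when $i\neq j$.
\end{enumerate}
A graph is \emph{$k$-tame} if it has no induced copy of these three graphs or
of the star $K_{1,k}$.
\end{definition}

\begin{lemma}\label{lem:cost}
Given an induced copy in $G$ of one of these four graphs, one can find a
vector $c$ with entries in $\{0,\ldots,k\}$, supported on the copy, such that
$c(V(G))\leq2k$ and $c(S)\geq k-2$ for every deletion set $S$.
\end{lemma}

\begin{proof}
For the star, give cost $k-2$ to the center and $1$ to each leaf. A deletion
set that avoids the center contains all but two of the leaves. For the other
graphs use unit costs. Any $k+3$ of their vertices include three full pairs
$\{u_i,v_i\}$, and these induce a net or contain a four-vertex hole.
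\end{proof}

\section{Exact solution at bounded independence number}\label{sec:dp}

We begin by showing that neighborhoods in a tame graph have short
descriptions. Put $\kappa(b)=(b+1)^{4^k}$.

\begin{lemma}\label{lem:witness}
Let $Y$ be a vertex set of a $k$-tame graph with $\alpha(Y)\leq b$. There are
$Z,Z'\subseteq Y$, each of size at most $\kappa(b)$, such that
\[
 N[Z]=N[Y]
 \qquad\text{and}\qquad
 \bigcap_{u\in Z'}N[u]=\bigcap_{u\in Y}N[u].
\]
\end{lemma}

\begin{proof}
We use the Ramsey bounds $R(s,t)\leq t^{s-1}$ and $R(k+1,k+1)\leq4^k$.

Choose $Z$ inclusion-minimal. Each $u\in Z$ then has a vertex $v_u\in N[u]$
outside $N[Z\setminus\{u\}]$. If $|Z|>\kappa(b)$, then $Z$ contains a clique
of size $4^k$. The vertices $v_u$ of its members are distinct and lie outside
the clique. Some $k+1$ of them form a clique or an independent set. This gives
a prism or a corona.

Choose $Z'$ inclusion-minimal as well. Each $u\in Z'$ has a vertex
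$v_u\notin N[u]$ that lies in $N[u']$ for all other $u'\in Z'$. If
$|Z'|>\kappa(b)$, the same argument gives $k+1$ pairwise adjacent members
whose vertices $v_u$ form a clique or an independent set. The first case gives
a cocktail party graph, and the second gives $K_{1,k}$.
\end{proof}

\begin{lemma}\label{lem:dp}
If $H$ is $k$-tame and $\alpha(H)\leq b$, then a maximum-weight UI-set of $H$
can be found with $n^{O(b\kappa(b))}$ arithmetic operations.
\end{lemma}

\begin{proof}
Fix an optimum UI-set $Y$ and a model $p$ of $H[Y]$. Let $z_1$ be a leftmost
vertex of $Y$, and let $z_{i+1}$ be a leftmost vertex of $Y$ with position
greater than $p(z_i)+1$, as long as one exists. This gives an independent set
$z_1,\ldots,z_r$, so $r\leq b$. The algorithm tries all choices of this
sequence. Define the disjoint sets
\[
 V_i=N[z_i]\setminus N[\{z_1,\ldots,z_{i-1}\}].
\]
The sets $Y_i=Y\cap V_i=\{u\in Y:p(z_i)\leq p(u)\leq p(z_i)+1\}$ partition $Y$
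into cliques, and no edge joins $Y_i$ to $Y_j$ when $|i-j|\geq2$.

Call a sequence of distinct vertices of $\bigcup_iV_i$ \emph{valid} if,
whenever $u\in V_i$ precedes $v\in V_j$,
\begin{equation}\label{eq:valid}
 uv\in E(H)\quad\Longleftrightarrow\quad i\in\{j,j+1\}.
\end{equation}
A valid sequence forms a UI-set: if its $t$-th vertex lies in $V_i$, give it
position $i+t/(n+1)$.

Conversely, $Y$ has a valid ordering. List $Y_1$ by position. Suppose that
$Y_1\cup\dots\cup Y_i$ has been ordered, with $Y_i$ appearing by position. The
neighbors in $Y_i$ of a vertex $v\in Y_{i+1}$ form a suffix of $Y_i$, which
shrinks as $p(v)$ grows. Take the vertices of $Y_{i+1}$ by position, and
insert each immediately before its first neighbor in $Y_i$, or at the end if
it has none. The result is valid, and $Y_{i+1}$ appears by position.

A \emph{run} is a maximal set of selected vertices of one set $V_j$ with no
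vertex of $V_{j-1}\cup V_{j+1}$ between them in the sequence. Permuting a run
preserves validity. We may therefore require that every run is increasing in a
fixed numbering of $V(H)$.

The state of a valid sequence has two entries for each $j$. The first is the
set $A_j$ of vertices of $V_j$ that lie in $N[u]$ for every selected
$u\in V_j\cup V_{j+1}$ and for no other selected $u$. The second is a pointer
to the last selected vertex of $V_j$. The pointer is empty if there is no such
vertex, or if a vertex of $V_{j-1}\cup V_{j+1}$ was selected after it. We may
append $v\in A_j$ if pointer $j$ is empty or has a smaller number than $v$.
The new state depends only on the old state and $v$.

For an unselected vertex, membership in $A_j$ is exactly
condition~\eqref{eq:valid}. A selected vertex $u\in V_j$ cannot be appended
again. Indeed, the pointer excludes it until a vertex of $V_{j-1}\cup V_{j+1}$
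is appended, and by~\eqref{eq:valid} that step removes $u$ from $A_j$. Hence
the walks from the initial state are precisely the valid sequences with
increasing runs. In particular, the reachable states form an acyclic digraph,
and a heaviest path in it gives an optimum UI-set.

By Lemma~\ref{lem:witness}, each $A_j$ is determined by two sets of at most
$\kappa(b)$ vertices. Thus $n^{O(b\kappa(b))}$ states are reachable.
\end{proof}

\begin{corollary}\label{cor:c4}
For every fixed $b$, weighted $\UIVD$ is solvable in polynomial time on graphs
with independence number at most $b$ and no induced $C_4$.
\end{corollary}

\begin{proof}
Such graphs are $k$-tame for $k=b+3$. The star and the corona contain $k$
independent vertices, and the other two graphs contain an induced $C_4$.
\end{proof}

\section{A factor-two rounding for claw-free clusters}\label{sec:rounding}

\begin{definition}[Locally consistent packing]
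Let $C_1,\ldots,C_m$ be vertex sets of a graph $H$, called clusters. A vector
$y\in[0,1]^m$ is \emph{locally consistent} if, for every vertex $v$, there is
a random set $\mathcal R_v$ of indices such that the clusters indexed by
$\mathcal R_v$ are pairwise separated, and $\Pr[i\in\mathcal R_v]=y_i$
whenever $C_i$ meets $N[v]$. The \emph{coverage} of $v$ is
$a_v=\sum_{i:v\in C_i}y_i\leq1$.
\end{definition}

\begin{theorem}\label{thm:rounding}
Suppose that every cluster induces a claw-free graph, and let $y$ be rational
and locally consistent. Given weights $w$ and $\eta>0$, one can find,
deterministically and in time polynomial in the input size and $1/\eta$, a set
$X$ such that every component of $H[X]$ lies within a cluster and
\[
 w(V(H)\setminus X)\leq2\sum_vw(v)(1-a_v)+\eta\,w(V(H)).
\]
\end{theorem}

\begin{proof}
We construct a random set $X$ with $\Pr[v\in X]\geq2a_v-1$ for all $v$, and
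then derandomize. Discard all clusters with $y_i=0$. Remove all vertices with
$a_v\leq1/2$ from the graph and the clusters. The hypotheses still hold. Give
each remaining vertex the speed
\[
 s_v=\sqrt{2a_v-1}.
\]

\medskip\noindent\emph{The random set.}
Let $T_i$ be independent exponential variables with rates $y_i$. The
\emph{label} of $v$ is the index $i$ with $v\in C_i$ that minimizes $T_i$, and
$T(v)$ is this minimum. We say that $v$ is \emph{blocked} if some cluster
$C_j$ contains a neighbor $u$ of $v$ with
\[
 T_j<T(v)\quad\text{and}\quad T_j/s_u<T(v)/s_v.
\]
We say that $v$ is \emph{overtaken} if it has a neighbor $u$ that is not
blocked and satisfies
\[
 T(u)>T(v)\quad\text{and}\quad T(u)/s_u\leq T(v)/s_v.
\]
Let $X$ consist of the vertices that are neither blocked nor overtaken.

Suppose that adjacent vertices $u,v\in X$ have different labels, with
$T(v)<T(u)$. If $T(v)/s_v<T(u)/s_u$, then $u$ is blocked. Otherwise $u$
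overtakes $v$. Both are impossible, so every component of $H[X]$ has a single
label and lies in that cluster.

\medskip\noindent\emph{A sufficient condition for survival.}
Fix $v$ and write $a=a_v$. For $u\in N(v)$, put
\[
 \varphi_u=s_u/s_v,\qquad \psi_u=\max\{0,\varphi_u-1\}.
\]
Fix an ordering of $N(v)$ by nonincreasing speed. For a vertex set $A$, let
$I(A)$ be the independent set chosen greedily from $A\cap N(v)$ in this order.
Every vertex of $A\cap N(v)$ is equal or adjacent to a vertex of $I(A)$ that
is at least as fast. If $A$ and $A'$ are separated, then
$I(A\cup A')=I(A)\cup I(A')$.

Set $f_j=1$ if $v\in C_j$, and
$f_j=\max_{u\in C_j\cap N(v)}\min\{1,\varphi_u\}$ otherwise. Set
$g_{ij}=\max_{u\in I(C_j)\setminus C_i}\psi_u$. Empty maxima are zero. For
each $i$ with $v\in C_i$, let $\mathcal E_{v,i}$ be the event that
\[
 T_j\notin[0,f_jT_i]\cup\bigl(T_i,(1+g_{ij})T_i\bigr]
 \qquad\text{for all }j\neq i.
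\]

On this event, $v$ has label $i$ and is not blocked. We claim that it is not
overtaken either. Suppose that $u$ overtakes $v$ and has label $j$. Then
$T_i<T_j\leq\varphi_uT_i$ and $u\notin C_i$. Choose $u'\in I(C_j)$, equal or
adjacent to $u$, with $s_{u'}\geq s_u$. If $u'\notin C_i$, then
$T_j\leq(1+g_{ij})T_i$, contrary to $\mathcal E_{v,i}$. If $u'\in C_i$, then
$u'$ is a neighbor of $u$ with $T_i/s_{u'}<T(u)/s_u$, so $u$ is blocked. This
proves the claim.

Thus the events $\mathcal E_{v,i}$ are disjoint, and each implies $v\in X$.
View $T_j$ as the first point of a Poisson process of rate $y_j$. Given
$T_i=t$, that process avoids both forbidden intervals with probability
$e^{-y_j(f_j+g_{ij})t}$. Integrating against the density $y_ie^{-y_it}$ gives
$\Pr[\mathcal E_{v,i}]\geq y_i/(a+\Lambda_i)$, where
\[
 \Lambda_i=\sum_{j:v\notin C_j}y_jf_j
 +\sum_jy_j\sum_{u\in I(C_j)\setminus C_i}\psi_u.
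\]
By convexity,
\begin{equation}\label{eq:jensen}
 \sum_{i:v\in C_i}\Pr[\mathcal E_{v,i}]\geq\frac{a}{a+\Lambda},
 \qquad\text{where}\quad
 \Lambda=\sum_{i:v\in C_i}\frac{y_i}{a}\Lambda_i.
\end{equation}
Put $\rho=a/(2a-1)$. We will show that
\begin{equation}\label{eq:goal}
 \Lambda\leq2(1-a)\rho.
\end{equation}
The lower bound in~\eqref{eq:jensen} is then at least $2a-1$, as required.

\medskip\noindent\emph{Proof of~\eqref{eq:goal}.}
Let $Y$ be the union of the clusters indexed by $\mathcal R_v$. Then
$\Pr[u\in Y]=a_u$ for all $u\in N[v]$. When $v\in Y$, only the cluster
containing $v$ can meet $N(v)$. If $a=1$, this always happens and every
$\psi_u$ is zero, so $\Lambda=0$. Assume $a<1$.

Let $Y^1$ and $Y^0$ be independent samples conditioned on $v\in Y$ and on
$v\notin Y$, respectively. Put $\pi_u=\Pr[u\in Y^1]$. For $u\in N(v)$ we have
$a\pi_u=\sum_{i:u,v\in C_i}y_i$. Let $K$ range over the nonempty intersections
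of $N(v)$ with the clusters of the sample $Y^0$. Let $\varphi_K$ and $\psi_K$
be the maxima of $\varphi_u$ and $\psi_u$ over $K$. Local consistency gives
\begin{equation}\label{eq:expand}
\begin{aligned}
 \Lambda={}&(1-a)\,\E\sum_K\Bigl(\min\{1,\varphi_K\}
   +\sum_{u\in I(K)}(1-\pi_u)\psi_u\Bigr)\\
 &+a\,\E\sum_{u\in I(Y^1)}(1-\pi_u)\psi_u.
\end{aligned}
\end{equation}

For fixed $K$, let $\beta_K=\E\,\alpha(K\cap Y^1)$, the expectation being over
$Y^1$. The sets $K$ are pairwise separated, and $\alpha(N(v)\cap Y^1)\leq2$ by
claw-freeness. Hence
\begin{equation}\label{eq:budget}
 \sum_K\beta_K\leq2,
 \qquad
 \beta_K\geq\sum_{u\in I(K)}\pi_u.
\end{equation}

If $\psi_u>0$, then $a_u>a$, and therefore
\[
 a(1-\pi_u)=\Pr[v\in Y,\ u\notin Y]
 \leq\Pr[u\in Y,\ v\notin Y]=(1-a)\Pr[u\in Y^0].
\]
So the second line of~\eqref{eq:expand} is at most
\[
 (1-a)\,\E\sum_{u\in I(Y^1)\cap Y^0}\psi_u
 \leq(1-a)\,\E\sum_K\psi_K\beta_K.
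\]
By the first inequality in~\eqref{eq:budget}, it now suffices to prove, for
every $K$, that
\begin{equation}\label{eq:component}
 \min\{1,\varphi_K\}+\sum_{u\in I(K)}(1-\pi_u)\psi_u
 \leq(\rho-\psi_K)\beta_K.
\end{equation}

For $u\in N(v)$ we have $a\pi_u\geq a+a_u-1=(s_v^2+s_u^2)/2$. Dividing by
$s_v^2$ yields
\begin{equation}\label{eq:amgm}
 \rho\pi_u\geq\frac{1+\varphi_u^2}{2}\geq\max\{\varphi_u,2\psi_u\}.
\end{equation}
In particular $\rho-\psi_K\geq\rho/2$. The first vertex $u$ of $I(K)$
satisfies $\rho\pi_u\geq\varphi_K=\min\{1,\varphi_K\}+\psi_K$ and
$\psi_u=\psi_K$, so
\[
 (\rho-\psi_K)\pi_u\geq\min\{1,\varphi_K\}+(1-\pi_u)\psi_u.
\]
Every other $u\in I(K)$ satisfies
$(\rho-\psi_K)\pi_u\geq\rho\pi_u/2\geq\psi_u$ by~\eqref{eq:amgm}. Summing over
$I(K)$ and using the second inequality in~\eqref{eq:budget}
proves~\eqref{eq:component}, and hence~\eqref{eq:goal}.

\medskip\noindent\emph{Derandomization.}
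Let $\Phi=\sum_v\sum_{i:v\in C_i}w(v)\mathbf 1[\mathcal E_{v,i}]$. We have
shown that $\E\Phi\geq\sum_vw(v)(2a_v-1)$, and that $\Phi\leq w(X)$ for all
distinct positive times. Each event $\mathcal E_{v,i}$ is determined by at
most $3m$ comparisons of the form $T_j\leq\theta T_i$. Here $\theta^2$ is
rational, so for rational times all comparisons, including those that define
$X$, can be decided exactly.

For small $\gamma>0$, replace each $T_i$ by a uniform choice among
$\operatorname{poly}(1/\gamma)$ rational approximations of its quantiles, with
disjoint supports for different $i$. The new variable can be coupled to lie
within a factor $1\pm\gamma$ of $T_i$ with probability at least $1-\gamma$.
The variable $\ln(T_j/T_i)$ has a logistic density, which is at most $1/4$.
Hence each comparison changes with probability $O(\gamma)$, and $\E\Phi$
changes by $O(\gamma m^2)\,w(V(H))$. Take $\gamma$ to be a small multiple of
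$\eta/m^2$. Given $T_i$, the event $\mathcal E_{v,i}$ is an intersection of
independent events, so conditional expectations of $\Phi$ can be computed
exactly. Fixing the times one by one without decreasing the conditional
expectation produces $X$.
\end{proof}

In a tame graph, polynomially many clusters suffice to capture all components
of bounded independence number.

\begin{lemma}\label{lem:packing}
Fix $k$ and $b$. Given a $k$-tame weighted graph $(H,w)$ and $\eta>0$, one can
find, in time polynomial in the input size and $1/\eta$, a deletion set of
weight at most $2\OPT_b(H,w)+\eta\,w(V(H))$.
\end{lemma}

\begin{proof}
The indices are the nonempty sets $Z\subseteq V(H)$ with $|Z|\leq\kappa(b)$.
Put
\[
 \overline Z=\{u:N[u]\subseteq N[Z]\}.
\]
Then $N[\overline Z]=N[Z]$, and $\alpha(\overline Z)\leq k\kappa(b)$ because
$H$ has no induced $K_{1,k}$. Using Lemma~\ref{lem:dp}, compute a
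maximum-weight UI-set $C_Z\subseteq\overline Z$. If $Z$ and $Z'$ are
separated, then $N[\overline Z]$ misses $Z'$, so $\overline Z$ misses
$N[Z']=N[\overline{Z'}]$. Thus $C_Z$ and $C_{Z'}$ are separated too.

Let $\mathcal F_v$ be the collection of all families, including the empty one,
of pairwise separated indices that each meet $N[v]$. Such a family has fewer
than $k$ members. Hence the following linear program has polynomial size:
maximize $\sum_Zw(C_Z)y_Z$ over $y$ and over probability distributions $\nu_v$
on $\mathcal F_v$, subject to
\[
 \sum_{F\in\mathcal F_v:\,Z\in F}\nu_v(F)=y_Z
 \qquad\text{whenever $Z$ meets $N[v]$}.
\]
If $C_Z$ meets $N[v]$, then so does $Z$. Every feasible $y$ is therefore
locally consistent.

Take a deletion set attaining $\OPT_b(H,w)$. For each remaining component $Y$,
Lemma~\ref{lem:witness} gives an index $Z\subseteq Y$ with
$Y\subseteq\overline Z$, so $w(C_Z)\geq w(Y)$. These indices are pairwise
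separated and define a feasible solution. Consequently an optimum $y$ has
$\sum_vw(v)(1-a_v)\leq\OPT_b(H,w)$. Apply Theorem~\ref{thm:rounding}. Each
component of the resulting set $X$ is a UI-set, and so is $X$.
\end{proof}

\section{Removal of long light paths}\label{sec:paths}

In general $\OPT_b$ can be far larger than $\OPT$, as a long path shows. We
now use a fractional solution to reduce to an instance in which the two are
close. Define
\[
 \delta=\frac1{120k},\qquad \ell=7000k^2,\qquad b_k=40\ell\,(120k^2+1).
\]

\begin{definition}[Admissible vector]
Let $x\in[0,1]^{V(H)}$. A vertex $v$ is \emph{light} if $x_v<\delta$, and
\emph{heavy} otherwise. A path is light if all its vertices are. The vector
$x$ is \emph{admissible} if every obstruction of $H$ on at most $120$ vertices
has at least three heavy vertices.
\end{definition}

\begin{lemma}\label{lem:exit}
Let $x$ be admissible, and let $q_{-2r},\ldots,q_{2r}$ be a light induced
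path. Every vertex at distance at most $r+1$ from $q_0$ lies in
$N[\{q_{-2r},\ldots,q_{2r}\}]$.
\end{lemma}

\begin{proof}
Let $r=1$, and suppose that $z$ is a counterexample. A common neighbor $u$ of
$z$ and $q_0$ is not on the path. If $u$ has two nonadjacent neighbors on the
path, they form a claw with $u$ and $z$. If $q_0$ is its only neighbor on the
path, there is a claw centered at $q_0$. Otherwise, by symmetry, its neighbors
on the path are $q_0$ and $q_1$, and $\{q_{-1},q_0,q_1,q_2,u,z\}$ induces a
net. Each of these obstructions has at most two heavy vertices, a
contradiction.

For $r>1$, induction puts the vertex within distance two of some $q_j$ with
$|j|\leq2r-2$. Apply the case $r=1$ at $q_j$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Fix $k$. Let $(H,w)$ be $k$-tame, let $x$ be rational and admissible, and put
$\mu=w\cdot x$. In polynomial time one can compute a $k$-tame weighted graph
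$(H',w')$, a number $\Delta\geq0$, and a vector $\hat w$ on $V(H)$ with the
following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\hat w\cdot x\leq\mu+\mu/k$. The entries of $\hat w$ lie between $0$
and $2w(V(H))$, and $w'(V(H'))\leq\hat w(V(H))$.
\item Any deletion set $S'$ of $H'$ can be converted in polynomial time into a
deletion set of $H$ of weight at most $\Delta+w'(S')+\mu/k$.
\item Every deletion set $S$ of $H$ satisfies
$\Delta+\OPT_{b_k}(H',w')\leq\hat w(S)+\mu/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu(A)=\sum_{v\in A}w(v)x_v$. We narrow each long light stretch to a
bare path at regular intervals, and then contract the pieces between
consecutive narrow places.

\medskip\noindent\emph{Step 1: cheap strips.}
A \emph{station} is a light induced path on $2\ell+1$ vertices. Choose a
maximal family of stations whose middle vertices have pairwise distance
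greater than $2\ell+3$. Their closed neighborhoods are pairwise separated.

Let $Q$ be a chosen station. Each vertex lies in $N[q]$ for at most four
vertices $q\in Q$, since five neighbors on $Q$ would give a claw with light
leaves. The path $Q$ contains $480k^2=4k/\delta$ disjoint subpaths on $29$
vertices. For one of them, say $q_{-14},\ldots,q_{14}$, the closed
neighborhood $W$ satisfies
\begin{equation}\label{eq:cheap}
 \mu(W)\leq\frac{\delta}{k}\,\mu(N[Q]).
\end{equation}
For every chosen station, delete the heavy vertices of $W$, and call the
resulting graph $H_0$. By~\eqref{eq:cheap}, the total weight deleted is at
most $\mu/k$.

Let $U$ be the set of light vertices of $W$. By admissibility, $H[U]$ has no
obstruction on at most $120$ vertices. It is thus claw-free and dominated by
$29$ vertices, so $\alpha(U)\leq58$. This excludes longer holes as well. Hence
$H[U]$ has a model $p$, which we normalize so that $p(q_0)=0$ and $p(q_j)$
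increases with $j$. Then $p(q_{-12})<-6$ and $p(q_{12})>6$. A vertex $v\in U$
with $|p(v)|\leq6$ therefore lies in $N[q_j]$ for some $|j|\leq12$, and
Lemma~\ref{lem:exit} gives
\begin{equation}\label{eq:closed}
 N_{H_0}(v)\subseteq U\qquad\text{for all $v\in U$ with }|p(v)|\leq6.
\end{equation}

\medskip\noindent\emph{Step 2: narrowing.}
A \emph{crossing} is a path in $H[U]$ from a position below $-6$ to a position
above $6$. Let $P$ be a crossing that minimizes $x(P)$; we may take it to be
induced. Let $\Gamma\subseteq U$ be a minimum-weight set meeting all
crossings. By the max-flow min-cut theorem, crossings can be packed
fractionally to total value $w(\Gamma)$ within the vertex capacities $w$.
Hence
\begin{equation}\label{eq:flow}
 w(\Gamma)\,x(P)\leq\mu(U).
\end{equation}

For every chosen station, remove the set
$O=\{v\in U\setminus P:|p(v)|\leq4\}$, and call the resulting graph $H_1$.
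Obtain $\hat w$ from $w$ by adding $w(\Gamma)$ to each vertex of the
corresponding path $P$. The claims about $\hat w\cdot x$ and the entries of
$\hat w$ in~(i) follow from this definition, \eqref{eq:cheap},
and~\eqref{eq:flow}. Since $H_1$ is an induced subgraph of $H$,
\begin{equation}\label{eq:lower}
 \OPT(H_1,\hat w)\leq\hat w(S)
 \qquad\text{for every deletion set $S$ of $H$}.
\end{equation}
On each path $P$, mark one vertex $g$ with $|p(g)|\leq1/2$ as a \emph{gate}.
By~\eqref{eq:closed}, the gate and the next two vertices of $P$ on either side
have degree two in $H_1$.

We claim that a deletion set $S_1$ of $H_1$ extends to a deletion set of $H_0$
of $w$-weight at most $\hat w(S_1)$. Restore the sets $O$ one at a time, and
add $\Gamma$ to the solution whenever $S_1$ meets $P$. The weight bound is
clear. Suppose that one such step creates an obstruction $F$ avoiding the
solution. Then $F$ contains some $v\in O$. Claws, nets, and tents have
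diameter at most three and would lie in $U$ by~\eqref{eq:closed}. So $F$ is a
hole.

Follow $F$ from $v$ in both directions until the position leaves $[-6,6]$.
By~\eqref{eq:closed} the walk stays in $U$, and positions are strictly
monotone along it. It is thus a crossing $F_0$. Hence $\Gamma$ was not added,
and $P$ avoids the solution. Every vertex of $F\cap U$ with position in
$[-4,4]$ is equal or adjacent to an inner vertex of $F_0$, and so lies on
$F_0$. Removing these vertices from $F$ leaves a path that avoids
$O\cup\{g\}$ and has ends at positions in $[-5,-4)$ and $(4,5]$. Each end is
equal or adjacent to a vertex of $P$ on the same side of $g$. Therefore $g$
lay on a cycle avoiding the solution before $O$ was restored. It then lay on a
hole as well, a contradiction.

\medskip\noindent\emph{Step 3: contraction.}
Start from $(H_1,\hat w)$ and $\Delta=0$. We maintain that the graph is
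$k$-tame and that each gate has exactly two neighbors, which are nonadjacent,
have degree two, and are not gates. Observe that a vertex whose closed
neighborhood contains only vertices of degree two lies in no claw, net, or
tent, and in none of the four graphs excluded by tameness.

Apply the following rule as long as possible. Suppose that $g\neq g'$ are
gates, and that $J$ is a component of the graph minus $\{g,g'\}$ that is
joined to each of them by exactly one edge, say $gu$ and $g'u'$. Suppose also
that $|J|\geq2$ and $\alpha(J)\leq13k\ell$. Let $m_0$ be the least weight of a
deletion set of the subgraph induced by $J$. Let $m_1$ be the least weight of
such a set that also meets every $u$--$u'$ path in $J$. Replace $J$ by one new
vertex $z$ of weight $m_1-m_0$, adjacent to $g$ and $g'$. Declare $z$ light,
and add $m_0$ to $\Delta$.

Lemma~\ref{lem:dp} computes both values. For $m_1$, first join $u$ to $u'$
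through three new vertices of prohibitive weight; this graph is tame by the
observation above. The rule preserves both invariants, reduces the number of
vertices, and does not increase the total weight.

An obstruction containing $g$ or $g'$ is a hole, and any cycle through one of
them uses both $gu$ and $g'u'$. Hence a set is a deletion set exactly when it
leaves UI-sets inside $J$ and outside $J\cup\{g,g'\}$, and in addition meets
all $u$--$u'$ paths in $J$ or all $g$--$g'$ paths avoiding $J$. The same
description holds after the replacement, with $\{z\}$ in place of $J$. So the
rule lowers the optimum by exactly $m_0$. A solution is lifted by using the
set of weight $m_1$ if it contains $z$, and the set of weight $m_0$ otherwise.

Let $(H',w')$ be the final instance. Then
\begin{equation}\label{eq:offset}
 \Delta+\OPT(H',w')=\OPT(H_1,\hat w).
\end{equation}
Properties~(i) and~(ii) are now proved. Note that every heavy vertex of $H'$
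is a heavy vertex of $H$ and has its original weight.

\medskip\noindent\emph{Step 4: light induced paths of $H'$ have fewer than
$40\ell$ vertices.}
First consider a light induced path $q_{-t},\ldots,q_t$ of $H_1$ with
$t=6\ell+7$. By maximality of the family of stations, $q_0$ is within distance
$3\ell+4$ of a gate $g$ in $H$. Lemma~\ref{lem:exit} gives $g\in N[q_j]$ for
some $|j|\leq6\ell+6$. The neighbors of $g$ have degree two in $H_1$, so $g$
lies on the path. Thus a light induced path of $H_1$ without gates has fewer
than $13\ell$ vertices.

Now take a light induced path of $H'$. New vertices are adjacent only to
gates. A subpath without gates is therefore a single new vertex or a path of
$H_1$, and it suffices to show that the path has at most two gates.

Let $g,q_1,\ldots,q_s,g'$ be a subpath between consecutive gates, and suppose
that it lies in $H_1$. Put
$J=N_{H_1}[\{q_1,\ldots,q_s\}]\setminus\{g,g'\}$. We have $4\leq s<13\ell$,
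so $\alpha(J)\leq13k\ell$. In $H_1$, the vertices $q_1,q_2,q_{s-1},q_s$ have
degree two. Hence each vertex of $J$ off the path is adjacent to some $q_j$
with $3\leq j\leq s-2$, and by Lemma~\ref{lem:exit} its neighbors lie in
$J\cup\{g,g'\}$. So $J$ is a component of $H_1-\{g,g'\}$. Moreover, each
vertex of $J$ off the path has a neighbor $q_j$ of degree at least three, so
it is neither a gate nor a neighbor of one. Thus $J$ contains no gate and is
joined to each of $g,g'$ by one edge.

Being connected and free of gates, $J$ is either removed entirely or left
untouched by each contraction. Since $q_1$ survives, the rule still applies to
$J$ in $H'$, a contradiction. Consecutive gates on our path are therefore
joined through a single new vertex. Three gates would give a subpath
$g,z,g',z',g''$, and the rule would apply to $\{z,g',z'\}$. This completes
Step~4.

\medskip\noindent\emph{Step 5: splitting an optimum solution.}
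Take a model of a maximum-weight UI-set of $H'$. Partition the line into
half-open intervals of length $40\ell$, and number them consecutively. The
heavy vertices have total weight at most $\mu/\delta$. For some residue class
modulo $k/\delta=120k^2$, those in the intervals of that class have weight at
most $\mu/k$. Delete them.

An induced path from the left of one of these intervals to its right has at
least $40\ell$ consecutive vertices inside it. By Step~4, one of them has been
deleted. Each remaining component thus lies in at most $120k^2+1$ consecutive
intervals and has independence number at most $b_k$. We obtain
$\OPT_{b_k}(H',w')\leq\OPT(H',w')+\mu/k$. Together with~\eqref{eq:lower}
and~\eqref{eq:offset}, this proves~(iii).
\end{proof}

\section{The algorithm and its approximation ratio}\label{sec:algorithm}

Fix $k\geq50$. If the vertices of weight zero form a deletion set, return
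them. Otherwise let $w_{\min}$ be the least positive weight. We run the
procedure below for each value $B=w_{\min}(1+1/k)^i$, $i\geq0$, up to
$2w(V(G))$, and return the output of least original weight. For one of these
values,
\begin{equation}\label{eq:guess}
 \OPT(G,w)\leq B\leq(1+1/k)\OPT(G,w).
\end{equation}

Given $B$, replace each weight $w(v)$ by $\min\{3,w(v)/B\}$. The procedure
follows the round-or-cut pattern~\cite{carr2000}, with the relaxation
method~\cite{agmon1954} in place of the ellipsoid method. It maintains a
vector $x\in[0,1]^{V(G)}$, initially zero. In each round it sets
\[
 D=\Bigl\{v:x_v\geq\frac12-\frac2k\Bigr\},\qquad H=G-D,\qquad
 \mu=\sum_{v\in V(H)}w(v)x_v,
\]
and executes the first case that applies.

\begin{description}[leftmargin=3.4cm,style=nextline]
\item[Budget case.]
If $w\cdot x>1+1/k$, set $c=-w$.

\item[Non-tame case.]
If $H$ is not $k$-tame, let $c$ be the vector of Lemma~\ref{lem:cost} for an
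excluded subgraph of $H$.

\item[Obstruction case.]
If $H$ has an obstruction on at most $120$ vertices, at most two of them
heavy, let $c$ be its indicator vector.

\item[Rounding case.]
Apply Lemma~\ref{lem:reduce} to $H$. Apply Lemma~\ref{lem:packing} to
$(H',w')$ with $b=b_k$ and $\eta=1/(6kn^2)$, obtaining $S'$. If
$\Delta+w'(S')\leq2\mu+11/k$, convert $S'$ into a deletion set of $H$, add
$D$, and output the result. Otherwise set $c=\hat w$, extended by zero on $D$.
\end{description}

The entries of $c$ have absolute value at most $M=k+6n$. If the round produces
no output, replace $x$ by $x+c/(knM^2)$ and truncate each coordinate to
$[0,1]$. The value $B$ is abandoned after $k^2n^2M^2+1$ rounds. By
Lemma~\ref{lem:reduce}(ii), every output is a deletion set of $G$, whatever
the value of $B$.

\begin{theorem}\label{thm:main}
For each fixed integer $k\geq50$, the deletion set returned by the algorithm
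has weight at most $(2+27/k)\OPT(G,w)$.
\end{theorem}

\begin{proof}
Consider a value $B$ satisfying~\eqref{eq:guess}. Let $x^*$ be the indicator
vector of an optimum deletion set, so that $w\cdot x^*\leq1$ for the modified
weights. We first show that every round without output satisfies
\begin{equation}\label{eq:margin}
 c\cdot(x^*-x)\geq1/k.
\end{equation}

This is immediate in the budget case. In the non-tame case,
$c\cdot x^*\geq k-2$, while $c\cdot x\leq2k(1/2-2/k)=k-4$. In the obstruction
case, $c\cdot x^*\geq1$, while $c\cdot x\leq1-4/k+120\delta=1-3/k$. In the
rounding case, $H$ is tame, $x$ is admissible on $H$, and $\mu\leq2$. Since
$w'(V(H'))\leq6n^2$, Lemmas~\ref{lem:packing} and~\ref{lem:reduce}(iii) give
\[
 2\mu+\frac{11}k<\Delta+w'(S')
 \leq\Delta+2\OPT_{b_k}(H',w')+\frac1k
 \leq2\,c\cdot x^*+\frac5k.
\]
Hence $c\cdot x^*>\mu+3/k$, whereas $c\cdot x\leq\mu+2/k$ by
Lemma~\ref{lem:reduce}(i). This proves~\eqref{eq:margin}.

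Truncation does not increase the Euclidean distance to $x^*$. With
$t=1/(knM^2)$, each update therefore lowers $\|x-x^*\|^2$ by at least
\[
 \frac{2t}{k}-t^2nM^2=\frac1{k^2nM^2}.
\]
Initially $\|x-x^*\|^2\leq n$, so an output $S$ is produced before $B$ is
abandoned. By Lemma~\ref{lem:reduce}(ii), its modified weight satisfies
\[
\begin{aligned}
 w(S)&\leq w(D)+2\mu+\frac{13}k
 \leq\frac{w\cdot x}{1/2-2/k}+\frac{13}k\\
 &\leq\frac{2(k+1)}{k-4}+\frac{13}k
 \leq2+\frac{24}k.
\end{aligned}
\]
This is less than $3$, so $S$ contains no vertex whose weight was capped. Its
original weight is at most $(2+24/k)B$, and~\eqref{eq:guess} gives the stated
bound.
\end{proof}

\section{Running time and the approximation threshold}\label{sec:complexity}

The number of values $B$ is polynomial in the input length, and each is
processed for polynomially many rounds. Excluded subgraphs, small
obstructions, and stations are found by enumeration in time $n^{O(k^2)}$. The
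remaining work in Lemma~\ref{lem:reduce} consists of computing models,
shortest paths, and minimum cuts, and of at most $n$ contractions.

The dominant cost is that of Lemma~\ref{lem:packing}. It solves a linear
program with $n^{O(k\kappa(b_k))}$ variables and calls Lemma~\ref{lem:dp} with
$b=k\kappa(b_k)$. As $b_k=O(k^4)$, both $\kappa(b_k)$ and
$\kappa(k\kappa(b_k))$ are at most $2^{2^{O(k)}}$.

For a fixed $B$, write the modified weights over a common denominator. All
weights produced by Lemma~\ref{lem:reduce} and all entries of the vectors $c$
can be written over that denominator, and their values are polynomially
bounded. The entries of $x$ need only the additional factor $knM^2$ in the
denominator. Bit lengths thus remain polynomial.

\begin{corollary}\label{cor:epsilon}
For each fixed $\varepsilon\in(0,1)$, weighted $\UIVD$ can be approximated
deterministically within a factor $2+\varepsilon$ in time
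\[
 n^{2^{2^{O(1/\varepsilon)}}}\operatorname{poly}(\langle w\rangle),
\]
where $\langle w\rangle$ is the encoding length of the weights. Conversely, a
polynomial-time $r$-approximation for $\UIVD$, even with unit weights, gives
one for vertex cover.
\end{corollary}

\begin{proof}
For the first claim, use Theorem~\ref{thm:main} with
$k=\max\{50,\lceil27/\varepsilon\rceil\}$.

The second is the standard reduction. Attach two pendant vertices to every
vertex of a graph $G$. Deleting a vertex cover of $G$ leaves only paths.
Conversely, given a deletion set, replace each pendant vertex in it by its
neighbor. The result is no larger, and it covers every edge $uv$ of $G$,
because $u$, $v$, and the pendant vertices of $v$ induce a claw.
\end{proof}

Khot and Regev~\cite{khot2008} showed that, under the Unique Games Conjecture,
vertex cover is NP-hard to approximate within any constant below two. A recent
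preprint~\cite{openai2026} obtains this hardness without the conjecture. By
Corollary~\ref{cor:epsilon}, either result carries over to $\UIVD$ and matches
our upper bound.

\section{Discussion}

We have not tried to reduce the exponent of the running time, which is
governed by two successive uses of Lemma~\ref{lem:witness}. We also do not
know whether the ratio two itself is attainable. Theorem~\ref{thm:rounding}
loses only that factor in expectation, but tameness requires a deletion
threshold strictly below $1/2$, and Lemma~\ref{lem:reduce} adds a small error
of its own.

Theorem~\ref{thm:rounding} holds for arbitrary claw-free clusters, so it may
be useful for other hereditary claw-free classes that are closed under
disjoint union. It does not cover interval graphs, for which the first
inequality in~\eqref{eq:budget} fails. Our argument therefore leaves the
approximation threshold of interval vertex deletion open.

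\begin{thebibliography}{99}

\bibitem{agmon1954}
S.~Agmon.
The relaxation method for linear inequalities.
\emph{Canadian Journal of Mathematics} 6, 1954.

\bibitem{aprile2023}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh.
A tight approximation algorithm for the cluster vertex deletion problem.
\emph{Mathematical Programming} 197, 2023.

\bibitem{belmonte2013}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoretical Computer Science} 511, 2013.

\bibitem{bevern2010}
R.~van Bevern, C.~Komusiewicz, H.~Moser, and R.~Niedermeier.
Measuring indifference: unit interval vertex deletion.
In \emph{Proc.\ WG}, 2010.

\bibitem{buchbinder2013}
N.~Buchbinder, J.~Naor, and R.~Schwartz.
Simplex partitioning via exponential clocks and the multiway cut problem.
In \emph{Proc.\ STOC}, 2013.

\bibitem{clusterlp2024}
N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl.
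Understanding the cluster linear program for correlation clustering.
In \emph{Proc.\ STOC}, 2024.

\bibitem{cao2017}
Y.~Cao.
Unit interval editing is fixed-parameter tractable.
\emph{Information and Computation} 253, 2017. arXiv:1504.04470.

\bibitem{carr2000}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering
problems.
In \emph{Proc.\ SODA}, 2000.

\bibitem{corneil1995}
D.~G. Corneil, H.~Kim, S.~Natarajan, S.~Olariu, and A.~P. Sprague.
Simple linear time recognition of unit interval graphs.
\emph{Information Processing Letters} 55, 1995.

\bibitem{fomin2013}
F.~V. Fomin, S.~Saurabh, and Y.~Villanger.
A polynomial kernel for proper interval vertex deletion.
\emph{SIAM Journal on Discrete Mathematics} 27, 2013. arXiv:1204.4880.

\bibitem{hof2013}
P.~van~'t Hof and Y.~Villanger.
Proper interval vertex deletion.
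\emph{Algorithmica} 65, 2013.

\bibitem{ke2016}
Y.~Ke, Y.~Cao, X.~Ouyang, and J.~Wang.
Unit interval vertex deletion: fewer vertices are relevant.
arXiv:1607.01162, 2016.

\bibitem{khot2008}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{Journal of Computer and System Sciences} 74, 2008.

\bibitem{kleinberg2002}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise
relationships: metric labeling and Markov random fields.
\emph{Journal of the ACM} 49, 2002.

\bibitem{li2026}
H.~Li and Z.~Wu.
A deterministic $(2+\varepsilon)$-approximation for weighted feedback vertex
set in tournaments.
arXiv preprint, September 2026.

\bibitem{lokshtanov2020}
D.~Lokshtanov, P.~Misra, F.~Panolan, G.~Philip, and S.~Saurabh.
A $(2+\varepsilon)$-factor approximation algorithm for split vertex deletion.
In \emph{Proc.\ ICALP}, 2020.

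\bibitem{lozin2011}
V.~V. Lozin.
Minimal classes of graphs of unbounded clique-width.
\emph{Annals of Combinatorics} 15, 2011.

\bibitem{openai2026}
OpenAI.
The factor-two hardness threshold for vertex cover.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{petkovsek2002}
M.~Petkov\v{s}ek.
Letter graphs and well-quasi-order by induced subgraphs.
\emph{Discrete Mathematics} 244, 2002.

\bibitem{roberts1969}
F.~S. Roberts.
Indifference graphs.
In \emph{Proof Techniques in Graph Theory}. Academic Press, 1969.

\bibitem{wegner1967}
G.~Wegner.
\emph{Eigenschaften der Nerven homologisch-einfacher Familien im
$\mathbb R^n$}.
PhD thesis, Universit\"at G\"ottingen, 1967.

\end{thebibliography}

\end{document}
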